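# Sharp Markov–Bernstein inequalities for complex exponential polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Protasov found the sharp Markov–Bernstein constant on the half-line for polynomials with $n$ real exponents in $(0,1]$. He conjectured that it does not increase when the exponents range over the complex unit half-disc. We prove this for every order of derivative and all sufficiently large $n$, with a stability estimate of optimal order. For all $n$, we extend Newman's inequality to complex exponents and prove the Protasov–Jungers conjecture on the Euler discretization of switching systems.

## 1. Known and new results

For $h\in\mathbb C^n$ with all $\operatorname{Re}h_k>0$, let $E(h)$ be the space of complex solutions of $\prod_k(D+h_k)p=0$, where $D=d/dt$. Write $\|\cdot\|$ and $\|\cdot\|_2$ for the uniform and $L^2$ norms on $[0,\infty)$, and $\hat p$ for the Laplace transform. By translation invariance, the best constant in $\|p^{(\ell)}\|\le M_\ell(h)\|p\|$ is
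$$M_\ell(h)=\max\{|p^{(\ell)}(0)|:\ p\in E(h),\ \|p\|\le1\}.$$
Put $\mathcal D_n=\{h:\ |h_k|\le1,\ \operatorname{Re}h_k>0\}$ and
$$M_{\ell,n}=\sup_{h\in\mathcal D_n}M_\ell(h),\qquad m_{\ell,n}=\sup_{h\in(0,1]^n}M_\ell(h).$$

### Previous results

Let $d=n-1$ and $E_n=E(1,\dots,1)$. This space contains a real Chebyshev function $T=e^{-t}R(t)$ with
$$\deg R=d,\qquad \|T\|=1,\qquad T(t_j)=(-1)^j,\qquad 0=t_0<t_1<\dots<t_d.$$
The comparison theorem of Protasov [P] (see also [PJ]) gives
$$m_{\ell,n}=|T^{(\ell)}(0)|=\sum_{k=0}^\ell\binom\ell k|R^{(k)}(0)|.$$
Sklyarov [S] (see [P, Theorem A]) proved that, for $1\le k\le d$,
$$\Bigl(1-\frac k{2d}\Bigr)\frac{8^kd!\,k!}{(d-k)!\,(2k)!}\le|R^{(k)}(0)|\le\frac{8^kd!\,k!}{(d-k)!\,(2k)!}.\tag{1}$$
Hence, for fixed $\ell$,
$$m_{\ell,n}=\frac{8^\ell\ell!}{(2\ell)!}\,n^\ell+O(n^{\ell-1}).\tag{2}$$
For real exponents, Newman [N] proved $M_1(h)\le11\sum h_k$, and Frappier [F] lowered $11$ to $8.29$.

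For complex exponents there are $L^2$ inequalities [BEZ], [E, Theorem 11.1]. In the uniform norm, Conjecture 1 of [P] states that $M_{\ell,n}=m_{\ell,n}$. That paper also leaves open the problem of finding any satisfactory upper bound for $M_{2,n}$. I know of no later progress on either question.

### New results

Define the *defect* $\Delta=\Delta(h)=\sum_k(1-\operatorname{Re}h_k)$.

**Theorem 1.** For every $\ell\ge1$ there are $n_0$ and $c>0$ such that, for all $n\ge n_0$ and $h\in\mathcal D_n$,
$$M_\ell(h)\le m_{\ell,n}-c\,n^{\ell-1}\Delta(h).$$
In particular $M_{\ell,n}=m_{\ell,n}$ for $n\ge n_0$, and $h=(1,\dots,1)$ is the only maximizer.

The order of the last term is optimal, since $M_\ell(a,\dots,a)=a^\ell m_{\ell,n}$. I do not compute $n_0(\ell)$, and the exact equality remains open for smaller $n$. The next two theorems require no such threshold.

**Theorem 2.** If all $\operatorname{Re}h_k>0$ and $H=\sum|h_k|$, then
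$$M_1(h)\le8.26\,H,\qquad M_2(h)\le16\,H^2.$$
In particular $M_{2,n}\le16n^2$, which is asymptotically three times the true value.

Let $\mathcal A$ be a compact set of real $n\times n$ matrices. Its Lyapunov exponent $\sigma(\mathcal A)$ is the infimum of the numbers $a$ such that, for some $C$, all solutions of $\dot x=A(t)x$, $A(t)\in\mathcal A$, satisfy $|x(t)|\le Ce^{at}|x(0)|$.

**Theorem 3.** Let $n\ge2$ and $K_n=\frac{21}4(n-1)^2+n+1$. Suppose that $\sigma(\mathcal A)<-\varepsilon<0$ and that every matrix in $\mathcal A$ has spectral radius at most $r$. Then the joint spectral radius of $I+\tau\mathcal A$ is less than $1$ whenever
$$0<\tau\le\frac{2\varepsilon}{K_nr^2}.$$

Protasov and Jungers proved this for real spectra with $(16n^2-24n+11)/3$ in place of $K_n$, and conjectured it for arbitrary spectra [PJ, Conjecture 1]. Their constant equals $\frac{16}3d^2+\frac83d+1>K_n$, and the case $n=1$ is trivial. So Theorem 3 proves their conjecture in every dimension. For large $n$ we also have $K_n<m_{2,n}$, so it improves the step $2\varepsilon/(m_{2,n}r^2)$ of [P, PJ] even for real spectra.

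**Idea of Theorem 1.** After a modulation, we multiply $p\in E(h)$ by a truncation of $\prod_k(1-s+sh_k^2)$, where $s=t/2n$. This product has modulus at most $1$ on $[0,2n]$, and it nearly carries $E(h)$ into $E_n$. We show that the error is smaller than the gain in modulus. Large defects and exponents near the imaginary axis need separate arguments.

## 2. Newman's inequality for complex exponents

As in Newman's proof, we use a Blaschke product, but for a different domain. Let $p\in E(h)$, $\|p\|\le1$, $\lambda>0$ and $a_k=h_k/\lambda$. The function
$$f(v)=\sum_{j\ge0}p^{(j)}(0)(-v/\lambda)^j$$
is rational, with denominator $\prod(1-a_kv)$ and numerator of degree less than $n$. It equals $z\hat p(z)$ for $z=-\lambda/v$.

On the line $v=-\frac12+iy$ we have $z=a+ib$ with $a>0$ and $X:=b^2/a^2=4y^2$. On this line
$$|f(v)|^2\le1+\beta^2X=|1+\beta+2\beta v|^2,\tag{3}$$
where $\beta=1$ in general, and $\beta=\frac34$ is allowed if $p$ is real.

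The general case follows from $|\hat p(z)|\le1/a$. For real $p$, write $|\hat p(z)|=\int_0^\infty p(t)e^{-at}\cos(bt+\psi)\,dt$ with a suitable $\psi$. Cauchy–Schwarz gives
$$|f|^2\le\frac{1+X}2\Bigl(1+\frac1{\sqrt{1+4X}}\Bigr)\le1+\frac9{16}X,$$
because $(1+X)^2\le(1+X/8)^2(1+4X)$.

Put $a_k'=\bar a_k/(1+\bar a_k)$, so that $|a_k'|\le|a_k|$, and let
$$U(v)=\prod_k\frac{1+\bar a_k(1+v)}{1-a_kv}=U_0\prod_k\frac{1+a_k'v}{1-a_kv},\qquad U_0=\prod_k(1+\bar a_k).$$
Then $|U|=1$ on the line. The function $g=f/((1+\beta+2\beta v)U)$ has no poles in $\operatorname{Re}v\ge-\frac12$ and vanishes at infinity. By (3), $|g|\le1$ in this half-plane. Expand $g=\sum g_j(v/(1+v))^j$. The Schwarz–Pick lemma and Parseval's identity give
$$|g_1|\le1-|g_0|^2,\qquad\sum|g_j|^2\le1,$$
and we have
$$(1+v)g=g_0+(g_0+g_1)v+g_2v^2+O(v^3).\tag{4}$$

**Proof of Theorem 2.** Take $\beta=1$ and $x=H/\lambda$. Then $f=2U\cdot(1+v)g$, $p(0)=2U_0g_0$ and $|U_0|\le e^x$. The Taylor series of $U/U_0$ is majorized by
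$$\prod_k\frac{1+|a_k|v}{1-|a_k|v}=1+2xv+2x^2v^2+\cdots.$$
For $x=1$, the coefficient of $v$ in $f$ gives
$$\frac{|p'(0)|}H\le3|p(0)|+2e-\frac{|p(0)|^2}{2e}\le3+2e-\frac1{2e}<8.26.$$
The coefficient of $v^2$ gives
$$\frac{x^2}{H^2}|p''(0)|\le2x^2+2x+2e^x(2x|g_1|+|g_2|)\le2x^2+2x+2e^x\sqrt{4x^2+1}.$$
For $x=4/3$ the right side is less than $28$, so $|p''(0)|<16H^2$. ∎

**Lemma 4.** Let $n\ge2$, and let $h\in\mathcal D_n$ be invariant under conjugation as a multiset. There is a real number $a$ with $|a|\le2d$ such that all real $p\in E(h)$ satisfy
$$\|p''+ap'\|\le(K_n-1)\|p\|.$$

*Proof.* For $n=2$, use $p''+(h_1+h_2)p'=-h_1h_2p$. For $n\ge3$, take $\|p\|\le1$, $\beta=\frac34$ and $\lambda=(n-2)/2$. Then
$$\tfrac74U_0(1+v)g=f\cdot\frac{1+v}{1+6v/7}\prod_k\frac{1-a_kv}{1+a_k'v}=f\cdot(1-A_1v+A_2v^2+\cdots),$$
where
$$A_1=\sum(a_k+a_k')-\tfrac17,\qquad A_2=\tfrac12\Bigl(A_1^2-\tfrac{13}{49}+\sum(a_k'^2-a_k^2)\Bigr).$$
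Set $a=\lambda A_1$, which is real. By (4),
$$|p''(0)+ap'(0)|\le\lambda^2|A_2|+\tfrac74\lambda^2|U_0|.\tag{5}$$

With $\xi=\operatorname{Re}h_k$ we have
$$0\le\lambda\operatorname{Re}(a_k+a_k')\le\xi+\lambda-\frac{\lambda^2(\lambda+\xi)}{\lambda^2+2\lambda\xi+1}.$$
The right side has derivative $1-\lambda^2(1-\lambda^2)(\lambda^2+2\lambda\xi+1)^{-2}>0$ in $\xi$, and equals $2d/n$ at $\xi=1$. Thus $-\lambda/7\le a\le2d$, and therefore $\lambda^2|A_2|\le2d^2+n$.

Since $\int_\lambda^{\lambda+1}\log x\,dx\le\log(\lambda+\frac12)$, we also have
$$\lambda^2|U_0|\le\Bigl(\frac{(\lambda+1)^{\lambda+1}}{\lambda^\lambda}\Bigr)^2\le\frac{e^2d^2}4.$$
As $2+7e^2/16<21/4$, the right side of (5) is at most $K_n-1$. Apply this to all translates of $p$. ∎

## 3. Proof of Theorem 3

Rescale so that $r=1$. Define a norm on $\mathbb R^n$ by taking the supremum of $e^{\varepsilon t}|x(t)|$ over $t\ge0$ and over all trajectories starting at the given point. For $A\in\mathcal A$, the matrix $B=A+\varepsilon I$ generates a contraction semigroup in this norm. Its eigenvalues $-h_k$ satisfy $\operatorname{Re}h_k>0$ and $|h_k+\varepsilon|\le1$. Hence $|h_k|\le\varrho:=\sqrt{1-\varepsilon^2}$.

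Let $p(t)=\xi(e^{tB}x)$, where $x$ is a unit vector and $\xi$ is a unit functional. By Lemma 4, rescaled, $p''+ap'\ge-\kappa$, where $\kappa=(K_n-1)\varrho^2$ and $|a|\le a^*:=2d\varrho$. With $y(t)=\int_0^te^{-au}du$, this gives
$$p'\ge p'(0)y'-\kappa y,\qquad y'=1-ay.$$
If $0<\theta<1/a^*$, we integrate until $y=\theta$ and use $p\le1$ to get
$$p(0)+\theta p'(0)\le1+\kappa\int_0^\theta\frac{y\,dy}{1-ay}.$$
Taking the supremum over $x$ and $\xi$ yields
$$\|I+\theta B\|_{\rm op}\le1+\frac{\kappa\theta^2}{2(1-a^*\theta)}.\tag{6}$$

Since $K_n-2>4d^2$,
$$K_n-(\kappa+2\varepsilon a^*+2\varepsilon^2)=\varrho^2-4d\varepsilon\varrho+(K_n-2)\varepsilon^2>0.$$
So $\tau(\kappa+2\varepsilon a^*+2\varepsilon^2)<2\varepsilon$. It follows that $\tau\varepsilon<1$ and that $\theta=\tau/(1-\tau\varepsilon)$ satisfies $\kappa\theta<2\varepsilon(1-a^*\theta)$. By (6),
$$\|I+\tau A\|_{\rm op}=(1-\tau\varepsilon)\|I+\theta B\|_{\rm op}<(1-\tau\varepsilon)(1+\varepsilon\theta)=1.$$
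Compactness of $\mathcal A$ finishes the proof. ∎

## 4. The alternation points of $T$

The rest of the paper proves Theorem 1. From now on $\ell$ is fixed and $n$ is large. We write
$$s=t/2n,\qquad s_j=t_j/2n.$$
Positive constants $C,c$ may depend on $\ell$, but never on $n$.

The function $T$ has exactly $d$ zeros $x_k\in(t_{k-1},t_k)$. The zeros of $T'$ are $t_1,\dots,t_d$, and they are simple. For $j\ge1$ put $c_j=1/|T''(t_j)|$ and $\delta_j=t_{j+1}-t_j$.

**Lemma 5.**

(a) $\sum c_j=d$, $\sum c_j/t_j\le1$ and $t_d\ge d$. The intervals $I_j=[t_j-\sqrt{c_j},t_j]$ lie in $(t_{j-1},t_j]$.

(b) The sequences $c_j$ and $\delta_j$ are nondecreasing, and $\delta_j^2\le12c_{j+1}$.

(c) $\sqrt{c_j}\,(1-t_j/t_d)\le\sqrt{12}$.

*Proof.* (a) We have the partial fraction expansions
$$\frac{T'}T=-1+\sum_{k=1}^d\frac1{t-x_k},\qquad\frac T{T'}=-1-\sum_{j=1}^d\frac{c_j}{t-t_j}.\tag{7}$$
Comparing them at infinity gives $\sum c_j=d$. Evaluating at $0$, where $T'<0$, gives $\sum c_j/t_j<1$. Together these give $t_d\ge d$. Differentiating the first expansion at $t_j$ gives $1/c_j=\sum_k(t_j-x_k)^{-2}$, so $\sqrt{c_j}\le t_j-x_j$.

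(b) Let $1\le j<d$ and $q(t)=-T(t+\delta_j)$. For $0<\theta\le1$, the polynomial $e^t(T-\theta q)$ has degree exactly $d$. For $\theta<1$ it has one zero in each interval $(t_k,t_{k+1})$. For $\theta=1$ it has a multiple zero at $t_j$. Hence its zero in $(t_j,t_{j+1})$ tends to $t_j$ as $\theta\to1$, and
$$(-1)^jq\ge(-1)^jT\quad\text{on }[t_j,t_{j+1}].$$
Comparing second derivatives at $t_j$ gives $c_j\le c_{j+1}$. If $j\le d-2$, then $(-1)^jq(t_j+\delta_{j+1})=-1$, while $(-1)^jT>-1$ on $[t_j,t_{j+1})$. So $\delta_{j+1}\ge\delta_j$.

On $[t_j,t_{j+1}]$ write $|T'|=(t-t_j)(t_{j+1}-t)G(t)$. The function $G$ is log-concave, so it is at least its smaller endpoint value $1/(c_{j+1}\delta_j)$. Integration gives $2\ge\delta_j^2/(6c_{j+1})$.

(c) By (a) and (b), $\sqrt{c_j}\,(t_d-t_j)\le\sqrt{12}\sum_{k>j}c_k\le\sqrt{12}\,t_d$. ∎

The next lemma uses the classical maximum principle for weighted polynomials; compare Mhaskar and Saff [MS]. The map $t(v)=n-\frac n2(v+v^{-1})$ takes $0<|v|<1$ onto $\mathbb C\setminus[0,2n]$. For $q=e^{-t}Q(t)$ with $\deg Q=k$, define the entire function
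$$q^\#(v)=v^kQ(t(v))\,e^{n(v-1)}.$$
On $|v|=1$ we have $|q^\#(v)|=|q(t(v))|$.

**Lemma 6.**

(a) $t_d\le2n$. For each $\rho<1$ we have $0<c(\rho)\le|T^\#|\le1$ on $|v|\le\rho$.

(b) As $n\to\infty$, the points $s_j$ have limiting density $\frac2\pi\sqrt{(1-s)/s}$ on $[0,1]$. Uniformly for $s_j$ in compact subsets of $(0,1)$,
$$\delta_j=\pi\sqrt{s_j/(1-s_j)}+o(1).$$

(c) For $0<\epsilon<1$, $\ \limsup_n\frac1n\sum_{s_j\ge1-\epsilon}c_j\le C\sqrt\epsilon$.

*Proof.* The maximum principle gives $|T^\#|\le1$ in the disc. For $0<y<1$ it follows that
$$|T(t(-y))|\le y^{-d}e^{-n(1/y-y)/2}<1.$$
Thus $t_d\le2n$, and $T^\#$ has no zeros in the open disc. By (1) with $k=d$ and Stirling's formula, the leading coefficient of $R$ has modulus at least $c(2e/d)^d$. So $|T^\#(0)|\ge c$. Harnack's inequality for $-\log|T^\#|$ proves (a).

By (a), the logarithmic derivative of $T^\#$ is locally bounded in the disc, uniformly in $n$. Differentiating the definition of $T^\#$ therefore gives, for $s=t(v)/2n\notin[0,1]$,
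$$\frac{T'}T(2ns)\longrightarrow-\frac{1+v}{1-v}=-\sqrt{1-1/s}.$$
By (7), the Stieltjes transform of the normalized counting measure of the points $x_k/2n$ tends to $2(1-\sqrt{1-1/s})$. This is the transform of the stated density. By interlacing, the $s_j$ have the same limit. By monotonicity, $\delta_j$ lies between the average gaps over short fixed $s$-intervals to the left and right of $s_j$. This proves (b).

Finally, (7) gives $\frac1{2n}\sum c_j/(s-s_j)\to\sqrt{s/(s-1)}-1$. Taking $s=1+\epsilon$ proves (c). ∎

Let $e^{-t}Q_j(t)$, $0\le j\le d$, be the Lagrange basis of $E_n$ at the points $t_j$. Define
$$\mu_j=(e^{-t}Q_j)^{(\ell)}(0),\qquad\nu(f)=f^{(\ell)}(0)-\sum_{j=0}^d\mu_jf(t_j).$$
Thus $\nu(f)$ is the $\ell$-th derivative at $0$ of the interpolation error, and $\nu$ vanishes on $E_n$.

The zeros of $Q_j$ are nonnegative, so $(-1)^{j+k}Q_j^{(k)}(0)\ge0$. Since $R=\sum(-1)^jQ_j$, we obtain
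$$|\mu_j|=\sum_k\binom\ell k|Q_j^{(k)}(0)|,\qquad\sum_j|Q_j^{(k)}(0)|=|R^{(k)}(0)|,\qquad\sum_j|\mu_j|=m_{\ell,n}.\tag{8}$$

For $j\ge1$ we have $e^{-t}Q_j=\pm c_jt_j^{-2}\,tY(t)$, where $Y=T'/(1-t/t_j)$. The Taylor coefficients of $Y$ alternate in sign, so
$$m_{\ell,n}=|Y^{(\ell-1)}(0)|+(\ell-1)|Y^{(\ell-2)}(0)|/t_j.$$
The last term is absent for $\ell=1$, and otherwise it is at most $(\ell-1)m_{\ell-1,n}/t_j$. Consequently
$$|\mu_j|\le\ell m_{\ell,n}\frac{c_j}{t_j^2},\qquad\text{and}\qquad\mu_j=(-1)^{j+\ell}\ell m_{\ell,n}\frac{c_j}{t_j^2}\bigl(1+O(1/n)\bigr)\ \text{ if }t_j\ge1.\tag{9}$$
By Lemmas 5(b) and 6(b), at least $cn$ indices satisfy $s_j\in[\frac14,\frac34]$ and $c_j\ge c$. Together with Lemma 5(a), this gives
$$\sum|\mu_j|s_j\le Cn^{\ell-1},\qquad\sum|\mu_j|s_j(1-s_j)\ge cn^{\ell-1}.\tag{10}$$

## 5. Three estimates for $\nu$

Put $\alpha=\ell+4$ and $\chi(t)=(1-t/t_d)^2$. We use the Laguerre functions $\varphi_k=e^{-t}L_k(2t)$. They form an orthogonal basis of $L^2(0,\infty)$, with $\|\varphi_k\|_2^2=\frac12$.

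**Lemma 7.** If $f$ is smooth on $[0,\infty)$ and $g=(D+1)^\alpha f\in L^2$, then
$$|\nu(\chi f)|\le Cn^{\ell-3/2}\|g\|_2.$$

*Proof.* Let $S$ be convolution with $e^{-t}$ on $[0,\infty)$. Comparing Laplace transforms shows that, for integers $a\ge0$,
$$S^a\varphi_k=\frac{k!}{(k+a)!}\,t^aL_k^{(a)}(2t)e^{-t}.$$
These functions are orthogonal in $L^2(t^{-a}dt)$, with squared norms $2^{-a-1}k!/(k+a)!$.

Let $\tilde g$ be the part of the Laguerre expansion of $g$ with $k\ge n/2$. Then $\int|S^a\tilde g|^2t^{-a}dt\le n^{-a}\|g\|_2^2$. Put $r=S^\alpha\tilde g$. Since $r'=S^{\alpha-1}\tilde g-r$ and $\alpha-1\ge4$,
$$\int_0^{2n}(|r|^2+|r'|^2)s^{-4}\,dt\le C\|g\|_2^2.\tag{11}$$

For large $n$ we have $f-r\in E_{n-2}$, so $\nu(\chi f)=\nu(\chi r)$. Also, $r$ vanishes at $0$ to order at least $\alpha>\ell$. By (9), Cauchy–Schwarz and $\sum c_j=d$,
$$|\nu(\chi f)|\le Cn^{\ell-3/2}\Bigl(\sum_{j\ge1}c_j\chi(t_j)^2s_j^{-4}|r(t_j)|^2\Bigr)^{1/2}.$$
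Since $I_j$ has length $\sqrt{c_j}$,
$$c_j|r(t_j)|^2\le2\int_{I_j}\bigl(c_j^{1/2}|r|^2+c_j^{3/2}|r'|^2\bigr)dt.$$
By Lemma 5(c), $\chi(t_j)^2(c_j^{1/2}+c_j^{3/2})\le C$. The $I_j$ are disjoint, and $s_j^{-4}\le s^{-4}$ on $I_j$. So (11) finishes the proof. ∎

**Lemma 8.** Fix $\omega\in\mathbb R$. Let $f_n$ be smooth on $[0,2n]$, with derivatives of orders $0,\dots,\alpha$ bounded uniformly in $n$. If $\sup_{[0,2n]}|f_n'-i\omega f_n|\to0$, then $\nu(f_n)=o(n^{\ell-1})$.

*Proof.* Fix $\epsilon<1/8$ and a smooth cutoff $0\le\psi(s)\le1$ equal to $1$ for $s\le\epsilon$ and to $0$ for $s\ge2\epsilon$. Lemma 7, applied to $\psi f_n/\chi$, gives $|\nu(\psi f_n)|\le C\sqrt\epsilon\,n^{\ell-1}$ for large $n$, with $C$ independent of $\epsilon$. By (9) and Lemma 6(c), the nodes with $s_j>1-\epsilon$ contribute at most $C\sqrt\epsilon\,n^{\ell-1}$ to $\nu((1-\psi)f_n)$.

By (9), it now suffices to prove that
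$$\sum_{\epsilon\le s_j\le1-\epsilon}a_jy_j=o(n),\qquad a_j=\frac{c_j(1-\psi(s_j))}{s_j^2},\quad y_j=(-1)^jf_n(t_j).$$
In this range $c_j$ is monotone, and it is bounded by Lemmas 5(c) and 6(b). So $a_j$ is bounded and has bounded variation, uniformly in $n$. By Lemma 6(b),
$$y_{j+1}=\theta(s_j)y_j+o(1),\qquad\theta(s)=-\exp\bigl(i\pi\omega\sqrt{s/(1-s)}\bigr).$$

The equation $\theta=1$ has finitely many solutions in $[\epsilon,1-\epsilon]$. Their $\eta$-neighbourhoods contribute $O_\epsilon(\eta n)$ to the sum. Elsewhere
$$y_j=\frac{y_{j+1}-y_j}{\theta(s_j)-1}+o(1),$$
and summation by parts, as in the Kusmin–Landau inequality, gives $o(n)$. Let $\eta\to0$, and then $\epsilon\to0$. ∎

From now on write $u=u(w)=(w-1)/(w+1)$.

**Lemma 9.** We have $\nu(e^{-wt})=u^nW(w)$, where $W$ is analytic in $\operatorname{Re}w>0$ and $W=O(n^{\ell-3/2})$ on compact subsets of this half-plane.

*Proof.* The Laguerre generating function gives
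$$\nu(e^{-wt})=(1-u)\sum_{k\ge n}u^k\nu(\varphi_k).$$
It suffices to show that $|\nu(\varphi_k)|\le C(\rho)n^{\ell-3/2}\rho^{n-k}$ for each $\rho\in(0,1)$.

Let $\Gamma$ be the ellipse $\{t(v):|v|=\rho\}$. Its length is $O(n)$, and its distance from $[0,2n]$ is at least $c(\rho)n$. Hermite's formula for the interpolation error gives
$$\nu(\varphi_k)=\frac{d^\ell}{dx^\ell}\bigg|_{x=0}\ \frac{xT'(x)}{2\pi i}\oint_\Gamma\frac{\varphi_k(t)\,dt}{tT'(t)(t-x)}.$$
By (7), $|T/T'|\le C(\rho)$ on $\Gamma$. Using (2) and Lemma 6(a), we get
$$|\nu(\varphi_k)|\le C(\rho)n^{\ell-1}\max_\Gamma|\varphi_k/T|\le C(\rho)n^{\ell-1}\rho^{d-k}\max_{|v|=\rho}|\varphi_k^\#|.$$
On $v=e^{i\vartheta}$ we have $|1-v^2|=2|\sin\vartheta|$ and $|dt|=n|\sin\vartheta|\,d\vartheta$. Hence
$$\int_0^{2\pi}|(1-v^2)\varphi_k^\#|^2d\vartheta\le\frac8n\|\varphi_k\|_2^2=\frac4n.$$
By Cauchy's formula, $|\varphi_k^\#|\le C(\rho)n^{-1/2}$ on $|v|=\rho$. ∎

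## 6. Large defect

For $f\in E(z)$ put
$$B(w)=\prod_k\frac{w-z_k}{w+\bar z_k},\qquad V(w)=B(w)\hat f(-w).$$
Then $V$ lies in the Hardy space $H^2$ of the right half-plane. Its norm is $\|f\|_2$, if we normalize so that the Laplace transform is an isometry. Moreover,
$$f(t)=-\frac1{2\pi i}\oint e^{-wt}\,\frac{V(w)}{B(w)}\,dw\tag{12}$$
for any positively oriented simple contour surrounding the $z_k$.

For $h\in\mathcal D_n$, we will also use the elementary bound $\sum|h_k-1|^2\le2\Delta$.

**Proposition 10.** For large $n$ and all $h\in\mathcal D_n$,
$$M_\ell(h)\le m_{\ell,n}+(C-c\Delta)n^{\ell-1}.$$

*Proof.* Let $p\in E(h)$ with $\|p\|\le1$. Put
$$b=\frac1n\sum\operatorname{Im}h_k,\qquad z_k=h_k-ib+\frac1n,\qquad f=e^{(ib-1/n)t}p\in E(z).$$
Then $\|f\|_2\le\sqrt n$, $|z_k|\le3$, $\sum(z_k-1)=1-\Delta$ and $\sum|z_k-1|^2\le2\Delta+1$.

For $\operatorname{Re}w>0$ let
$$G_w(z)=\log\Bigl|\frac{w+\bar z}{w-z}\Bigr|=\frac12\log\Bigl(1+\frac{4\operatorname{Re}w\operatorname{Re}z}{|w-z|^2}\Bigr).$$
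As $|w|\to\infty$, the harmonic functions $G_w(z)/G_w(1)$ converge to $\operatorname{Re}z$ uniformly on $|z|\le4$. Hence they converge in $C^2$ on $|z|\le3$. By Taylor's formula at $z=1$, there is an absolute constant $\rho_0>4$ such that, for $|w|\ge\rho_0$,
$$\sum_k\frac{G_w(z_k)}{G_w(1)}\le n+1-\Delta+\frac{3\Delta+2}6\le n+2-\frac\Delta2.$$
Put $N=n+4-\lfloor\Delta/2\rfloor$, so that $n/2\le N\le n+4$. We have shown that
$$|u(w)|^{N-2}\le|B(w)|\qquad(\operatorname{Re}w>0,\ |w|\ge\rho_0).\tag{13}$$
On the imaginary axis both sides equal $1$.

In the rest of this proof, $\nu$ and $\chi$ refer to $E_N$. The entire function $F(w)=\nu(\chi e^{-wt})$ vanishes to order at least $N-2$ at $w=1$. By Lemma 7 and the Riesz representation theorem, $F(w)=(1-w)^\alpha\hat g(w)$ for some $g$ with $\|g\|_2\le Cn^{\ell-3/2}$. Therefore
$$F=(1+w)^\alpha u^{N-2}W_1,\qquad\|W_1\|_{H^2}\le Cn^{\ell-3/2}.$$

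Use (12) on the boundary of the half-disc $\{\operatorname{Re}w>0,\ |w|<\rho\}$, where $\rho_0\le\rho\le2\rho_0$. By (13),
$$|\nu(\chi f)|\le C\oint|W_1V|\,|dw|.$$
Average over $\rho$. The arcs then give an area integral over part of the strip $0<\operatorname{Re}w<2\rho_0$. Cauchy–Schwarz on vertical lines bounds both this integral and the integral over the diameter, and yields
$$|\nu(\chi f)|\le C\|W_1\|_{H^2}\|V\|_{H^2}\le Cn^{\ell-1}.$$

Since $|\chi f|\le1$ at the nodes, (8) gives $|(\chi f)^{(\ell)}(0)|\le m_{\ell,N}+Cn^{\ell-1}$. Iterating Theorem 2 gives $|p^{(k)}(0)|\le(9n)^k$. So, by Leibniz's rule, $(\chi f)^{(\ell)}(0)=p^{(\ell)}(0)+O(n^{\ell-1})$. Now (2) proves the proposition. ∎

## 7. Bounded defect

**Lemma 11.** Fix $K>0$ and $0<\eta\le\frac12$. Suppose that $0<\Delta\le K$ and
$$\operatorname{Re}z_k\ge\eta,\qquad|z_k|\le2,\qquad\Bigl|\sum(z_k-1)\Bigr|\le\Delta,\qquad\sum|z_k-1|^2\le2\Delta.$$
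Let $P(s)=\prod_{k=1}^n(1-s+sz_k^2)$, and let $P_J$ be its Taylor polynomial of degree $J$ at $0$. On each fixed disc in the $s$-plane,
$$|P(s)-1|\le C\Delta,\qquad|P(s)-P_J(s)|\le C2^{-J}\Delta|s|.\tag{14}$$
Moreover, for large $n$ and all $f\in E(z)$,
$$|\nu(P_J(s)f)|\le\bigl(C2^{-J}+C_J/n\bigr)\Delta\,n^{\ell-1}\|f\|.\tag{15}$$
The constants may depend on $K$ and $\eta$, and in (14) on the disc. Only $C_J$ depends on $J$.

*Proof.* Put $y_k=(z_k^2-1)s$. For $s$ in a fixed disc, the $y_k$ are bounded, and both $\sum y_k$ and $\sum|y_k|^2$ are $O(\Delta)$. Writing $1+y_k=e^{y_k}(1+O(|y_k|^2))$ proves the first bound in (14). Cauchy's estimates on a larger disc give the second. They also show that the coefficients of $P-1$ are $O(\Delta)$.

Next we bound $\|f\|_2$. On $\operatorname{Re}w=1/n$ we have $|B|^{-1}\le\bigl(\frac{\eta+1/n}{\eta-1/n}\bigr)^n\le C$. Plancherel's theorem on this line gives
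$$\int_0^\infty e^{2t/n}|f|^2dt\le C\|f\|_2^2.$$
So at least half of $\int|f|^2$ comes from an interval $[0,Cn]$, and $\|f\|_2\le C\sqrt n\,\|f\|$.

Fix a contour $\Gamma$ in $\operatorname{Re}w>0$ surrounding the convex set $\{\operatorname{Re}z\ge\eta,\ |z|\le2\}$. For $w\in\Gamma$, Taylor's formula gives
$$\log|u^n/B|=\sum_k\bigl(G_w(z_k)-G_w(1)\bigr)=O(\Delta).$$
Therefore
$$|u^nV/B|\le C\sqrt n\,\|f\|\quad\text{on }\Gamma.\tag{16}$$

With $W$ as in Lemma 9,
$$\nu(s^ke^{-wt})=\Bigl(-\frac1{2n}\frac d{dw}\Bigr)^k(u^nW)=u^n\Bigl(\frac1{1-w^2}-\frac1{2n}\frac d{dw}\Bigr)^kW.$$
The constant term of $P_J$ produces no derivative terms, and its other coefficients are $O(\Delta)$. So Lemma 9 and (14) give, on $\Gamma$,
$$\nu(P_J(s)e^{-wt})=u^n\Bigl[P\Bigl(\frac1{1-w^2}\Bigr)W+\mathcal E\Bigr],\qquad|\mathcal E|\le\bigl(C2^{-J}+C_J/n\bigr)\Delta\,n^{\ell-3/2}.$$

Insert this into (12). The key identity is
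$$u^nP\Bigl(\frac1{1-w^2}\Bigr)=\prod_k\frac{w^2-z_k^2}{(w+1)^2}.$$
This factor cancels every pole of $V/B$, so the main term integrates to zero. By (16), the term with $\mathcal E$ gives (15). ∎

### Proof of Theorem 1

Suppose the theorem fails for some $\ell$. Then, along a sequence $n\to\infty$, there are $h\in\mathcal D_n$, $p\in E(h)$ with $\|p\|\le1$, and $\epsilon_n\to0$, such that
$$|p^{(\ell)}(0)|>m_{\ell,n}-\epsilon_n\Delta n^{\ell-1}.\tag{17}$$
By (8), $\Delta>0$. By Proposition 10, $\Delta\le K$ for a constant $K$.

At most $2K$ exponents have real part at most $\frac12$. After reordering and passing to a subsequence, there are fixed $k_0\ge0$ and $\eta\in(0,\frac12]$ such that:

- for $k\le k_0$, we have $\operatorname{Re}h_k\le\frac12$ and $h_k\to-i\omega_k$ with $\omega_k$ real;
- for $k>k_0$, we have $\operatorname{Re}h_k\ge\eta$.

Below, $J$ is fixed while $n\to\infty$, and $C,c$ do not depend on $J$.

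**Step 1: the multiplier.** Put $h_k^*=\frac12$ for $k\le k_0$, and $h_k^*=h_k$ otherwise. Then $\Delta/2\le\Delta(h^*)\le\Delta$. Let
$$b=\frac1n\sum\operatorname{Im}h_k^*,\qquad z_k=h_k^*-ib,\qquad f=e^{ibt}p.$$
The $z_k$ satisfy the hypotheses of Lemma 11. Also $b^2\le2\Delta/n$ and $\sum|z_k|^2\le n$.

For $0\le s\le1$ and $|z|\le2$, the identity
$$|1-s+sz^2|^2=(1-s+s|z|^2)^2-4s(1-s)(\operatorname{Im}z)^2$$
implies
$$|1-s+sz^2|\le\exp\Bigl(-s(1-|z|^2)-\tfrac18s(1-s)(\operatorname{Im}z)^2\Bigr).$$
The sums $\sum(1-|z_k|^2)$ and $\sum(\operatorname{Im}z_k)^2$ are both nonnegative. Their total is $\sum(1-(\operatorname{Re}z_k)^2)\ge\Delta/2$. Hence $|P(s)|\le e^{-\Delta s(1-s)/16}$. By (14),
$$|P_J(s)|\le1-c\Delta s(1-s)+C2^{-J}\Delta s\qquad(0\le s\le1).\tag{18}$$

**Step 2: exponents near the imaginary axis.** We claim that
$$|\nu(P_J(s)f)|\le(C2^{-J}+o(1))\Delta n^{\ell-1}.\tag{19}$$
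If $k_0=0$, this is (15). Otherwise $\Delta\ge\frac12$. For $k\le k_0$ put $\zeta_k=h_k-ib$ and
$$A_kg(t)=2\operatorname{Re}\zeta_k\int_0^\infty e^{-\bar\zeta_ky}g(t+y)\,dy.$$
These operators preserve $E(h_1-ib,\dots,h_n-ib)$, commute with $D$ and with each other, and have norm at most $2$. Integration by parts gives
$$(D+\zeta_k)A_k=2\operatorname{Re}\zeta_k\,(A_k-I).\tag{20}$$
Thus $I-A_k^\alpha$ contains the factor $D+\zeta_k$. Consequently
$$f_1=\prod_{k\le k_0}(I-A_k^\alpha)f$$
lies in $E(z)$ and has $\|f_1\|\le C$. So (15) applies to $f_1$.

The difference $f-f_1$ is a sum of $k_0$ terms $A_k^\alpha g_k$ with $\|g_k\|\le C$. By (20), each term has uniformly bounded derivatives up to order $\alpha$, and $\|(D-i\omega_k)A_k^\alpha g_k\|\to0$. These properties persist on $[0,2n]$ after multiplication by $P_J(t/2n)$. Lemma 8 gives $\nu(P_J(s)(f-f_1))=o(n^{\ell-1})$. Since $\Delta\ge\frac12$, this proves (19).

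**Step 3: conclusion.** Let $q\in E_n$ interpolate $P_J(s)f$ at $t_0,\dots,t_d$. Then $q(0)=f(0)$ and $|q(t_j)|\le|P_J(s_j)|$.

The proof of (19) applies to every order $1\le k\le\ell$ in place of $\ell$. Also, Theorem 2 and Leibniz's rule give
$$(P_J(s)f)^{(k)}(0)=f^{(k)}(0)+O_J(\Delta n^{k-2}).$$
Hence $|f^{(k)}(0)-q^{(k)}(0)|\le(C2^{-J}+o(1))\Delta n^{\ell-1}$ for $0\le k\le\ell$. Since $p=e^{-ibt}f$,
$$|p^{(\ell)}(0)|\le|(e^{-ibt}q)^{(\ell)}(0)|+(C2^{-J}+o(1))\Delta n^{\ell-1}.$$

By (8) and (1),
$$|(e^{-ibt}q)^{(\ell)}(0)|\le\sum_j|q(t_j)|\sum_k\binom\ell k(1+b^2)^{(\ell-k)/2}|Q_j^{(k)}(0)|\le\sum_j|\mu_j||P_J(s_j)|+Cb^2n^{\ell-1}.$$
Now use (18), (8), (10) and $b^2\le2\Delta/n$. They give
$$|p^{(\ell)}(0)|\le m_{\ell,n}-\bigl(c-C2^{-J}-o(1)\bigr)\Delta n^{\ell-1}.$$
Choose $J$ with $C2^{-J}<c/2$. For large $n$ this contradicts (17). ∎
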